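\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\sco}{\mathrm{sc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hL}{\hat{\Lambda}}
\newcommand{\Wx}{\widetilde{W}_\af}
\newcommand{\Wxgr}{\widetilde{W}_\af^0}
\newcommand{\tK}{\widetilde{\mathbb{K}}_G}
\newcommand{\tL}{\widetilde{\mathbb{L}}_G}
\newcommand{\gG}{g\widetilde{\Gamma}_G}
\newcommand{\KGr}{K_*^T(\Gr_G)}

\newtheorem*{thmA}{Main Theorem}
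\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[$K$-homology of orthogonal affine Grassmannians]{A short proof of the symmetric-function realization of equivariant $K$-homology of orthogonal affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brahma, Ikeda and Shimozono that realizes the torus-equivariant $K$-homology of affine Grassmannians of types B and D, with both of its Schubert bases, by symmetric functions. The proof consists of two lemmas. Injectivity comes from a Vandermonde matrix. The structure sheaves and the boundary ideal sheaves are identified by one and the same push-forward from a bundle over $\PP^1$. The isomorphism with the $K$-theoretic Peterson algebra, on which the original proof rests, is not used and follows as a corollary. The argument also gives a symmetric-function realization in every simple Lie type.
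\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of the main theorem of Brahma, Ikeda and Shimozono \cite{BIS}. That theorem embeds the equivariant $K$-homology $\KGr$ of an orthogonal affine Grassmannian in a completed ring of symmetric functions, and computes the images of the Schubert classes by Demazure operators.

Interest in this ring goes back to Peterson's comparison of affine and quantum Schubert calculus, whose $K$-theoretic form was proposed in \cite{LLMS} and proved by Kato \cite{Kato}. In type A, symmetric-function models are due to Lam \cite{Lam} in homology, to Lam, Schilling and Shimozono \cite{LSS} in $K$-homology, and to Ikeda, Shimozono and Yamaguchi \cite{ISY} in equivariant $K$-homology. The last construction builds on an idea of Nakagawa and Naruse \cite{NN}. For type C see \cite{LSS:C} and the references in \cite{BIS}. In types B and D, non-equivariant homology was treated by Pon \cite{Pon}, and equivariant $K$-homology in \cite{BIS}.

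\subsection{Root data and the extended affine Weyl group}
Let $G$ be the complex adjoint group of type $\mathrm{B}_n$ or $\mathrm{D}_n$, with a maximal torus and Borel subgroup $T\subset B$ and Weyl group $W$. In the usual dual coordinates, the root and coweight lattices are $Q\subset\bigoplus_{i=1}^n\Z a_i$ and $P^\vee\subset\bigoplus_{i=1}^n\frac12\Z\varepsilon_i$. Then $R(T)=\Z[Q]$, where $e^\mu$ is the class of the character $\mu$, and we have inclusions
\[
R(T)\subset\sR:=\Q[e^{\pm a_1},\dots,e^{\pm a_n}]\subset F:=\operatorname{Frac}(\sR).
\]
Let $\alpha_1,\dots,\alpha_n$ be the simple roots, and put $\alpha_0=-\theta$, where $\theta=a_1+a_2$ is the highest root.

Write the elements of $\Wx=P^\vee\rtimes W$ as $t_\la u$. The reflections $s_1,\dots,s_n$ and $s_0=t_{\theta^\vee}s_\theta$ generate $W_\af$, and $\Wx=\Sigma\ltimes W_\af$, with $\Sigma$ the subgroup of elements of length zero. Let $\Wxgr$ be the set of shortest representatives of $\Wx/W$, and let $\bar s_i$ be the image of $s_i$ in $W$.

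We take the roots of $B$ to be negative, and represent $t_\la$ by the loop $\la(t)$. Equivalently, one may take them positive and negate the identifications of $Q$ and $P^\vee$ with characters and cocharacters. These are the signs implicit in the formulas of \cite{BIS}.

\subsection{Schubert bases and the Pontryagin product}
Let $\Gr_G=G(\C(\!(t)\!))/G(\C[\![t]\!])$, and let $\bI\subset G(\C[\![t]\!])$ be the Iwahori subgroup lying over $B$. The $\bI$-orbits are cells $C_w\cong\C^{\ell(w)}$, indexed by $w\in\Wxgr$. Give $X_w=\overline{C_w}$ and $\partial X_w=X_w\setminus C_w$ their reduced structures. The module $\KGr$ is the direct limit of the Grothendieck groups of $T$-equivariant coherent sheaves on finite unions of the $X_w$. By the cell decomposition \cite[\S5.5]{CG}, each of the families
\[
\sO_w=[\sO_{X_w}],\qquad \sI_w=[\sO_{X_w}]-[\sO_{\partial X_w}]\qquad(w\in\Wxgr)
\]
is an $R(T)$-basis. So $\KGr$ embeds in $K_F:=F\otimes_{R(T)}\KGr$. By the localization theorem \cite{Th}, the classes $[\la]$ of the $T$-fixed points $\la(t)G(\C[\![t]\!])$, $\la\in P^\vee$, form an $F$-basis of $K_F$. As in \cite[\S1.4]{BIS}, the Pontryagin product is determined by
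\begin{equation}\label{E:product}
[\la]\,[\mu]=[\la+\mu].
\end{equation}
Its unit is $1=[0]=\sO_{\mathrm{id}}=\sI_{\mathrm{id}}$.

\subsection{The $gq$- and $gd$-functions}
For a ring $A$, let $\hL_A$ be the degree completion of the ring of symmetric functions in $y_1,y_2,\dots$ over $A$. Put $b_i=1-e^{-a_i}$ and $\bar b_i=1-e^{a_i}$. For $\la=\sum_i m_i\varepsilon_i\in P^\vee$ set
\begin{equation}\label{E:eta}
\eta_\la=\prod_{j\ge1}\prod_{i=1}^n\left(\frac{1-\bar b_iy_j}{1-b_iy_j}\right)^{m_i}\in\hL_\sR,
\end{equation}
where powers are expanded by the binomial series. Let $W$ act on coefficients. It acts on the $a_i$ by signed permutations, and $a_i\mapsto-a_i$ exchanges $b_i$ and $\bar b_i$. Hence
\begin{equation}\label{E:eta rules}
\eta_\la\eta_\mu=\eta_{\la+\mu},\qquad u(\eta_\la)=\eta_{u(\la)}\quad(u\in W).
\end{equation}
Thus $(t_\mu u)f=\eta_\mu\,u(f)$ is an action of $\Wx$ on $\hL_F$. On any $F$-vector space with a $\Wx$-action we use the operators
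\[
T_i=(1-e^{\alpha_i})^{-1}(s_i-1),\qquad D_i=T_i+1=(1-e^{\alpha_i})^{-1}(s_i-e^{\alpha_i})\qquad(0\le i\le n).
\]
For $w\in\Wxgr$ with reduced expression $w=\sigma s_{i_1}\cdots s_{i_\ell}$, $\sigma\in\Sigma$, define
\begin{equation}\label{E:gx}
gx_w=\sigma T_{i_1}\cdots T_{i_\ell}(1),\qquad \widetilde{gx}_w=\sigma D_{i_1}\cdots D_{i_\ell}(1)
\end{equation}
in $\hL_F$. These are the functions $gq^{(n)}_w(y|b)$, $\widetilde{gq}^{(n)}_w(y|b)$ of \cite{BIS} in type $\mathrm B_n$, and $gd^{(n)}_w(y|b)$, $\widetilde{gd}^{(n)}_w(y|b)$ in type $\mathrm D_n$. They lie in $\hL_\sR$ (Remark~\ref{R:integral}), and the proof below shows that they do not depend on the reduced expression. Let $\gG$ be the $R(T)$-span of the $gx_w$.

\begin{thmA}[Brahma--Ikeda--Shimozono \cite{BIS}]
In types $\mathrm{B}_n$ and $\mathrm{D}_n$, the rule $[\la]\mapsto\eta_\la$ defines an isomorphism of $R(T)$-algebras $\KGr\to\gG$. It sends $\sO_w$ to $\widetilde{gx}_w$ and $\sI_w$ to $gx_w$ for every $w\in\Wxgr$.
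\end{thmA}

The version in \cite[Theorem 5.2]{BIS} also involves the nil-Hecke action, the Peterson algebra and the simply connected group. These parts are Corollaries~\ref{C:Peterson} and~\ref{C:sc} below.

\subsection{Relation to earlier proofs}
The proof in \cite{BIS} has two stages. First, $\KGr$ and its Schubert bases are identified with the extended Peterson algebra and its algebraic bases \cite[Proposition 2.1]{BIS}, by appeal to the arguments of \cite{LSS,ISY}. In the simply connected case this identification is proved in \cite{LSS,LLMS}. It uses the Kostant--Kumar nil-Hecke ring, the $K$-theory of the thick flag manifold, and a duality between Schubert bases that rests on Tor vanishing and on the cohomology of Richardson varieties \cite[\S3]{BaK}. Second, injectivity is deduced from an algebraic independence statement, proved with the Jacobian criterion and Cauchy's determinant.

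Here Lemma~\ref{L:push} replaces the first stage and Lemma~\ref{L:embed} the second. Besides the Bruhat decomposition, we quote two classical facts about Schubert varieties: they are normal, and intersections of their unions are reduced. Both facts are also inputs to \cite{BaK}. No result of \cite{BIS} is used.

The map $[\la]\mapsto\eta_\la$ is that of \cite{BIS}, modeled on \cite{ISY}. The recursions in Proposition~\ref{P:recursion} are known through the nil-Hecke formalism; see \cite{KK}, \cite[Proposition 2]{LLMS}, \cite[\S1.3]{Kato} and \cite{ISY}. For left Demazure operators in finite type see \cite{MNS}, and for a treatment of the structure sheaves by convolution see \cite[\S4]{Kum:P}. Induction along $\PP^1$-bundles is the method of Demazure \cite{Dem} and Kempf \cite{Kem}, and the right exactness of $R^1$ is used in a similar way in \cite[Lemma 3.1]{KaS}. The Vandermonde argument is the classical one for the independence of exponentials. What we add is the direct route: the choice of coefficients in Lemma~\ref{L:embed}, and the auxiliary subvariety $Y$ in Lemma~\ref{L:push}, which lets one calculation treat both bases.

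\subsection{Organization}
In \S\ref{S:fixed} we embed $K_F$ in symmetric functions. In \S\ref{S:Demazure} we compute the Demazure operators on Schubert classes and prove the Main Theorem. Consequences, including the extension to all Lie types, are in \S\ref{S:consequences}.

\section{Fixed points and symmetric functions}\label{S:fixed}

A representative $\mu(t)\dot u$ of $t_\mu u\in\Wx$ normalizes $T$. Translation by it therefore acts on $\KGr$, semilinearly with respect to $u$, and sends $[\sO_V]$ to $[\sO_{\mu(t)\dot uV}]$ for every $T$-stable projective subscheme $V$. Taking $V$ to be a fixed point, we see that the resulting action of $\Wx$ on $K_F$ is
\begin{equation}\label{E:action}
(t_\mu u)\bigl(f\,[\la]\bigr)=u(f)\,[\mu+u(\la)]\qquad(f\in F).
\end{equation}

\begin{lem}\label{L:embed}
The $F$-linear map $\Psi\colon K_F\to\hL_F$, $[\la]\mapsto\eta_\la$, is an injective $\Wx$-equivariant algebra homomorphism.
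\end{lem}

\begin{proof}
It is multiplicative and equivariant by \eqref{E:product}, \eqref{E:eta rules} and \eqref{E:action}. By \eqref{E:eta},
\[
\eta_\la=\prod_{j\ge1}\bigl(1+\gamma_\la y_j+O(y_j^2)\bigr),\qquad \gamma_\la=\sum_{i=1}^n m_i\,(e^{a_i}-e^{-a_i}).
\]
So the coefficient of $y_1y_2\cdots y_k$ in $\eta_\la$ is $\gamma_\la^k$. If $\la_1,\dots,\la_N$ are distinct, then so are $\gamma_{\la_1},\dots,\gamma_{\la_N}$, and the Vandermonde matrix $(\gamma_{\la_r}^k)_{1\le r\le N,\,0\le k<N}$ is invertible over $F$. Hence the $\eta_\la$ are linearly independent.
\end{proof}

\begin{remark}\label{R:integral}
The operators $T_i$ preserve $\hL_\sR$, because $s_i$ acts on $\hL_\sR$ as the identity modulo $1-e^{\alpha_i}$. Indeed, $\bar s_i(a_k)-a_k\in\Z\alpha_i$ for all $k$. Moreover, modulo $1-e^{\alpha_0}$ we have $b_1\equiv\bar b_2$ and $b_2\equiv\bar b_1$, so that $\eta_{\theta^\vee}=\eta_{\varepsilon_1+\varepsilon_2}\equiv1$.
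\end{remark}

\section{Demazure operators on Schubert classes}\label{S:Demazure}

\subsection{Standard facts on Schubert varieties}
Let $\bP_i=\bI\sqcup\bI s_i\bI$ be the minimal parahoric subgroup. Its Lie algebra is obtained from that of $\bI$ by adding $\mathfrak g_{\alpha_i}$ if $i\ne0$, and $t^{-1}\mathfrak g_{-\theta}$ if $i=0$. So $\bP_i/\bI$ is a projective line with $T$-fixed points $0=\bI/\bI$ and $\infty=s_i\bI/\bI$, and its tangent weight at $0$ is $\alpha_i$.

Call $i$ an \emph{ascent} of $w\in\Wxgr$ if $s_iw\in\Wxgr$ and $\ell(s_iw)=\ell(w)+1$. We use the following facts.

\begin{enumerate}
\item[(B)] If $i$ is an ascent of $w$, then $\bP_iC_w=C_w\sqcup C_{s_iw}$, and the action gives a proper birational map $\bP_i\times^{\bI}X_w\to X_{s_iw}$. Otherwise $X_w$ is $\bP_i$-stable. The elements of $\Sigma$ normalize $\bI$.
\item[(N)] Every $X_w$ is normal.
\item[(R)] The scheme-theoretic intersection of two reduced finite unions of Schubert varieties is reduced.
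\end{enumerate}

Fact (B) belongs to the Bruhat decomposition \cite[\S\S5.1, 7.1]{Kum}. Fact (N) is \cite[Theorem 8.2.2]{Kum}. Fact (R) is the usual consequence \cite[Proposition 1.2.1 and \S1.6]{BrK} of the compatible Frobenius splitting of Schubert varieties \cite[Proposition 5.3 and its proof]{KuS}; compare \cite[Proposition 5.4]{KMW}. It may be checked after pulling back along the smooth surjection from the affine flag variety. These references concern Kac--Moody Schubert varieties, which agree with those in the neutral component of $\Gr_G$ (see \cite{PR}). The other components are translates of this one by $\Sigma$.

\subsection{A push-forward formula}
Fix an ascent $i$ of $w$, and put $X=X_w$ and $X'=X_{s_iw}=\bP_iX$.

\begin{lem}\label{L:push}
Let $Y\subset X'$ be a $\bP_i$-stable reduced closed subscheme, possibly empty, with ideal sheaf $\sJ\subset\sO_{X'}$. Let $\sJ\sO_X\subset\sO_X$ be the ideal sheaf of the scheme $X\cap Y$. Then
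\[
D_i\,[\sJ\sO_X]=[\sJ].
\]
\end{lem}

\begin{proof}
Realize $\bP_i\times^{\bI}X$ as the closed subvariety
\[
Z=\{(g\bI,x)\mid x\in gX\}\subset\PP^1\times X',
\]
with projections $q\colon Z\to\PP^1$ and $m\colon Z\to X'$. Put $\sF=\sJ\sO_Z$. We compute $m_*[\sF]=\sum_k(-1)^k[R^km_*\sF]$ in two ways.

First, $m_*\sO_Z=\sO_{X'}$ by (B) and (N). So $m_*\sF$ is an ideal of $\sO_{X'}$ that contains $\sJ$ and vanishes at every point of $m(m^{-1}(Y))=Y$. As $Y$ is reduced, $m_*\sF=\sJ$. For the projection $p\colon\PP^1\times X'\to X'$, the functors $R^kp_*$ vanish on coherent sheaves when $k\ge2$, so $R^1p_*$ is right exact. The sheaf $\sF$ is a quotient of $p^*\sJ$, and $R^1p_*p^*\sJ=H^1(\PP^1,\sO)\otimes\sJ=0$. Hence $\sF$ has no higher direct images, and
\begin{equation}\label{E:push}
m_*[\sF]=[\sJ].
\end{equation}

Second, a section of $\bP_i\to\PP^1$ over an open set $U$ identifies $q^{-1}(U)$ with $U\times X$. Since $Y$ is $\bP_i$-stable, it identifies $\sF$ with $\sO_U\boxtimes\sJ\sO_X$. Thus $\sF$ is flat over $\PP^1$, and $m$ identifies its fibers $\sF_0$ and $\sF_\infty$ with $\sJ\sO_X$ and with the translate of $\sJ\sO_X$ by $s_i$. Multiplication by the affine coordinate on $\PP^1$, a function of weight $-\alpha_i$, gives an equivariant isomorphism $\sO(-\infty)\cong\C_{\alpha_i}\otimes\sO(-0)$. Pulling it back and tensoring with $\sF$, we get by flatness
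\[
[\sF]-[\sF_\infty]=e^{\alpha_i}\bigl([\sF]-[\sF_0]\bigr).
\]
Applying $m_*$ and \eqref{E:push} gives $(1-e^{\alpha_i})[\sJ]=(s_i-e^{\alpha_i})[\sJ\sO_X]$, as required.
\end{proof}

\begin{prop}\label{P:recursion}
If $i$ is an ascent of $w$, then $D_i\,\sO_w=\sO_{s_iw}$ and $T_i\,\sI_w=\sI_{s_iw}$.
\end{prop}

\begin{proof}
The first formula is Lemma~\ref{L:push} for $Y=\varnothing$.

For the second, take $Y=X'\setminus(C_w\sqcup C_{s_iw})$, the complement of the open $\bP_i$-orbit. Then $X\cap Y=\partial X$ and $X\cup Y=\partial X'$ as sets. Both equalities hold as schemes: the first by (R), the second because $X$ and $Y$ are reduced. So $\sJ\sO_X$ is the ideal sheaf of $\partial X$ in $X$, and the kernel of the surjection $\sJ\to\sJ\sO_X$ is the ideal sheaf of $\partial X'$ in $X'$. Lemma~\ref{L:push} now reads $D_i\,\sI_w=\sI_w+\sI_{s_iw}$.
\end{proof}

\subsection{Proof of the Main Theorem}
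Let $w=\sigma s_{i_1}\cdots s_{i_\ell}\in\Wxgr$ be a reduced expression. Each right factor $s_{i_k}\cdots s_{i_\ell}$ lies in $\Wxgr$, so $i_k$ is an ascent of $s_{i_{k+1}}\cdots s_{i_\ell}$. Since $\sigma$ normalizes $\bI$, it carries $(X_v,\partial X_v)$ to $(X_{\sigma v},\partial X_{\sigma v})$. Proposition~\ref{P:recursion} therefore gives
\begin{equation}\label{E:classes}
\sO_w=\sigma D_{i_1}\cdots D_{i_\ell}(1),\qquad \sI_w=\sigma T_{i_1}\cdots T_{i_\ell}(1)
\end{equation}
in $K_F$. By Lemma~\ref{L:embed}, $\Psi$ commutes with $\sigma$, $D_i$ and $T_i$. Comparing with \eqref{E:gx}, we get $\Psi(\sO_w)=\widetilde{gx}_w$ and $\Psi(\sI_w)=gx_w$. The restriction of $\Psi$ to $\KGr$ is an injective $R(T)$-algebra homomorphism, and its image is $\gG$ because the $\sI_w$ span $\KGr$. \qed

\section{The Peterson algebra and other groups}\label{S:consequences}

\subsection{The extended Peterson algebra}
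Let $\tK$ be the subring of the twisted group algebra $\bigoplus_{w\in\Wx}Fw$ generated by $R(T)$, $\Sigma$ and the $T_i$. Here translations commute with $F$. The ring $\tK$ contains $\Wx$, because $s_i=1+(1-e^{\alpha_i})T_i$. It acts on $\hL_F$, and also on $K_F$, where we denote the action by $*$.

Identify $K_F$ with the subalgebra $\bigoplus_\la Ft_\la$ by $[\la]=t_\la$. The extended Peterson algebra $\tL$ is the centralizer of $R(T)$ in $\tK$. Since $W$ acts faithfully on $R(T)$, we have $\tL=\tK\cap K_F$. The next corollary recovers the algebra isomorphism of \cite{LSS,ISY}. The stability of $\tL$ under $*$, which we check in the proof, is also known; see \cite{ISY}, where its homological form is attributed to Peterson.

\begin{cor}\label{C:Peterson}
We have $\KGr=\tL$, and $c\mapsto c\cdot1_{\hL_\sR}$ is an isomorphism $\tL\to\gG$ of $R(T)$-algebras and of $\tK$-modules. It sends the elements \eqref{E:classes}, denoted $\ell_w$ and $k_w$ in \cite{BIS}, to $\widetilde{gx}_w$ and $gx_w$.
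\end{cor}

\begin{proof}
By Proposition~\ref{P:recursion} and (B), $T_i*\sO_w$ is $\sO_{s_iw}-\sO_w$ or $0$. For $f\in R(T)$ we have $T_i(f)\in R(T)$, where $s_i$ acts on $R(T)$ through $\bar s_i$, and
\[
T_i*(f\sO_w)=T_i(f)\,\sO_w+\bar s_i(f)\,(T_i*\sO_w).
\]
So $\KGr$ is stable under $\tK$, and every $c\in\tL$ satisfies $c=c*1\in\KGr$.

Conversely, let $c\in\tL$. The element $\bar T_i=(1-e^{\alpha_i})^{-1}(\bar s_i-1)$ is $W$-conjugate to one of $T_1,\dots,T_n$, so it lies in $\tK$. The identities
\[
(t_\mu u)*c=t_\mu u\,c\,u^{-1},\qquad T_i*c=T_i\,c\,\bar s_i+c\,\bar T_i
\]
show that $\tL$ is stable under $*$. As $1\in\tL$, it contains every $\sO_w$ by \eqref{E:classes}. Thus $\KGr=\tL$.

Finally, $\Psi$ is $\tK$-linear by Lemma~\ref{L:embed}, so $\Psi(c)=\Psi(c*1)=c\cdot1_{\hL_\sR}$. The rest is the Main Theorem.
\end{proof}

\subsection{The simply connected group}
Let $T_\sco\subset G_\sco$ be the preimage of $T$ in the simply connected cover of $G$. Let $g\widehat\Gamma_G$ be the $R(T)$-span of the $gx_w$ with $w\in W_\af^0:=\Wxgr\cap W_\af$.

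\begin{cor}\label{C:sc}
There is an $R(T_\sco)$-algebra isomorphism $K_*^{T_\sco}(\Gr_{G_\sco})\cong R(T_\sco)\otimes_{R(T)}g\widehat\Gamma_G$ that sends $\sO_w$ to $1\otimes\widetilde{gx}_w$ and $\sI_w$ to $1\otimes gx_w$ for $w\in W_\af^0$.
\end{cor}

\begin{proof}
The space $\Gr_{G_\sco}$ is the neutral component $\bigcup_{w\in W_\af^0}X_w$ of $\Gr_G$, and $T_\sco$ acts on it through $T$. The natural map $R(T_\sco)\otimes_{R(T)}K_*^T(\Gr_{G_\sco})\to K_*^{T_\sco}(\Gr_{G_\sco})$ preserves the Schubert bases and the fixed-point classes, so it is an algebra isomorphism. Now restrict the Main Theorem to this component.
\end{proof}

\subsection{Arbitrary Lie type}
Let $G$ be any simple adjoint group, with weight lattice $P$, and take $\sR=\Q[P]$. For a nonempty finite $W$-stable set $S\subset P\setminus\{0\}$, put
\begin{equation}\label{E:eta general}
\eta_\la=\prod_{j\ge1}\prod_{\mu\in S}\bigl(1-(1-e^{-\mu})y_j\bigr)^{-\langle\la,\mu\rangle}\qquad(\la\in P^\vee).
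\end{equation}
In types B and D, the choice $S=\{\pm a_1,\dots,\pm a_n\}$ gives \eqref{E:eta}.

\begin{thm}
With \eqref{E:eta general} in place of \eqref{E:eta}, the functions \eqref{E:gx} lie in $\hL_\sR$, and the Main Theorem holds for $G$.
\end{thm}

\begin{proof}
The type of $G$ was used only in \eqref{E:eta rules}, in Lemma~\ref{L:embed} and in Remark~\ref{R:integral}. The identities \eqref{E:eta rules} hold because $S$ is $W$-stable. In Lemma~\ref{L:embed} we now have $\gamma_\la=\sum_{\mu\in S}\langle\la,\mu\rangle(1-e^{-\mu})$. This determines $\la$, since $S$ spans the irreducible $W$-module $\Q\otimes P$. For Remark~\ref{R:integral}, the factors of $\eta_{\theta^\vee}$ indexed by $\mu$ and $s_\theta(\mu)$ have opposite integer exponents, and their bases agree modulo $1-e^{-\theta}$. Hence $\eta_{\theta^\vee}\equiv1$, as before.
\end{proof}

\begin{thebibliography}{LLMS}

\bibitem[BaK]{BaK} S.~Baldwin and S.~Kumar, \emph{Positivity in $T$-equivariant $K$-theory of flag varieties associated to Kac--Moody groups II}, Represent. Theory \textbf{21} (2017); arXiv:1607.03524.

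\bibitem[BIS]{BIS} K.~Brahma, T.~Ikeda and M.~Shimozono, \emph{Equivariant $K$-homology of affine Grassmannians of orthogonal groups}, arXiv:2611.34174.

\bibitem[BrK]{BrK} M.~Brion and S.~Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

\bibitem[Dem]{Dem} M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem[ISY]{ISY} T.~Ikeda, M.~Shimozono and K.~Yamaguchi, \emph{Equivariant $K$-homology of affine Grassmannian and $K$-theoretic double $k$-Schur functions}, arXiv:2408.10956.

\bibitem[KMW]{KMW} J.~Kamnitzer, D.~Muthiah and A.~Weekes, \emph{On a reducedness conjecture for spherical Schubert varieties and slices in the affine Grassmannian}, Transform. Groups \textbf{23} (2018); arXiv:1604.00053.

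\bibitem[KaS]{KaS} M.~Kashiwara and M.~Shimozono, \emph{Equivariant $K$-theory of affine flag manifolds and affine Grothendieck polynomials}, Duke Math. J. \textbf{148} (2009), 501--538.

\bibitem[Kat]{Kato} S.~Kato, \emph{Loop structure on equivariant $K$-theory of semi-infinite flag manifolds}, arXiv:1805.01718.

\bibitem[Kem]{Kem} G.~Kempf, \emph{Linear systems on homogeneous spaces}, Ann. of Math. \textbf{103} (1976), 557--591.

\bibitem[KK]{KK} B.~Kostant and S.~Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. \textbf{32} (1990), 549--603.

\bibitem[Ku1]{Kum} S.~Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[Ku2]{Kum:P} S.~Kumar, \emph{Conjectural positivity for Pontryagin product in equivariant $K$-theory of loop groups}, arXiv:2510.07689.

\bibitem[KuS]{KuS} S.~Kumar and K.~Schwede, \emph{Richardson varieties have Kawamata log terminal singularities}, Int. Math. Res. Not. (2014); arXiv:1203.6126.

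\bibitem[Lam]{Lam} T.~Lam, \emph{Schubert polynomials for the affine Grassmannian}, J. Amer. Math. Soc. \textbf{21} (2008), 259--281.

\bibitem[LLMS]{LLMS} T.~Lam, C.~Li, L.~C.~Mihalcea and M.~Shimozono, \emph{A conjectural Peterson isomorphism in $K$-theory}, J. Algebra \textbf{513} (2018); arXiv:1705.03435.

\bibitem[LSS1]{LSS} T.~Lam, A.~Schilling and M.~Shimozono, \emph{$K$-theory Schubert calculus of the affine Grassmannian}, Compos. Math. \textbf{146} (2010); arXiv:0901.1506.

\bibitem[LSS2]{LSS:C} T.~Lam, A.~Schilling and M.~Shimozono, \emph{Schubert polynomials for the affine Grassmannian of the symplectic group}, Math. Z. \textbf{264} (2010); arXiv:0710.2720.

\bibitem[MNS]{MNS} L.~C.~Mihalcea, H.~Naruse and C.~Su, \emph{Left Demazure--Lusztig operators on equivariant (quantum) cohomology and $K$-theory}, arXiv:2008.12670.

\bibitem[NN]{NN} M.~Nakagawa and H.~Naruse, \emph{Universal factorial Schur $P,Q$-functions and their duals}, arXiv:1812.03328.

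\bibitem[PR]{PR} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008); arXiv:math/0607130.

\bibitem[Pon]{Pon} S.~Pon, \emph{Affine Stanley symmetric functions for classical types}, J. Algebraic Combin. \textbf{36} (2012), 595--622.

\bibitem[Th]{Th} R.~W.~Thomason, \emph{Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992), 447--462.

\end{thebibliography}

\end{document}
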